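\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsubsection}
\newtheorem{introthm}[subsection]{Theorem}
\newtheorem{introcor}[subsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[subsubsection]{Remarks}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title[Independence of $\ell$ for Hodge--Tate cocharacters]{Independence of $\ell$ for Hodge--Tate cocharacters modulo coroots}
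\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $G$ a semisimple group. Let $(\rho_\lambda)$ be a family of $G$-valued $\lambda$-adic representations of $\Gal(\overline K/K)$ whose Frobenius classes, away from a fixed finite set of places, are defined over a number field and independent of $\lambda$. We show that for $\lambda$ in a set of density one, the Hodge--Tate cocharacters of $\rho_\lambda$ at its semistable places are independent of $\lambda$ modulo coroots. For pure systems they also satisfy Hodge symmetry modulo coroots. As an application we answer, for these members of a pure system, Conrad's question on geometric lifts through central torus extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Gamma_K$, and let $G$ be a split connected semisimple group over $\Q$. We write $\pi_1(G)$ for the quotient of the cocharacter lattice of $G$ by the coroot lattice, $n$ for the exponent of this finite group, and $C$ for the $\Q$-variety of semisimple conjugacy classes in $G$. Let $E\subset\Qbar$ be a number field containing the $n$-th roots of unity. For each finite place $\lambda$ of $E$, of residue characteristic $\ell$, we fix an $E$-embedding $\iota_\lambda:\Qbar\to\overline E_\lambda$.

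By a \emph{compatible system} we mean a family of continuous homomorphisms
$$\rho_\lambda:\Gamma_K\to G(\overline E_\lambda),$$
together with a finite set $S$ of places of $K$ containing the infinite places, and points $\gamma_v\in C(E)$ for $v\notin S$. We require that for $v\notin S$ and $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$ and $\rho_\lambda(\Frob_v)$ has class $\gamma_v$. Nothing is assumed at the places above $\ell$. The system is \emph{pure} if the eigenvalues of each $\gamma_v$ in a faithful representation of $G$ have absolute value $1$ under every complex embedding.

Set $\Sigma_K=\Hom(K,\Qbar)$. For $\tau\in\Sigma_K$, the composite $\iota_\lambda\circ\tau$ determines a place $w=w(\lambda,\tau)$ of $K$ and an embedding $K_w\to\overline E_\lambda$. If $\rho_\lambda$ is Hodge--Tate at $w$, this embedding labels a conjugacy class $\mu_{\lambda,\tau}$ of cocharacters of $G$. Compatible systems are expected to come from motives. The class $\mu_{\lambda,\tau}$ should then be independent of $\lambda$, and it should be inverted when $\tau$ is composed with a complex conjugation. We prove these statements for the image $[\mu_{\lambda,\tau}]$ of $\mu_{\lambda,\tau}$ in $\pi_1(G)$.

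\begin{introthm}\label{thm:main}
Let $(\rho_\lambda)$ be a compatible system. There is a function $h:\Sigma_K\to\pi_1(G)$ with the following properties.
\begin{enumerate}
\item Suppose that $E_\lambda=\Q_\ell$ and $\ell\nmid n$, and that $w=w(\lambda,\tau)$ is unramified over $\Q$ and does not lie in $S$. If $\rho_\lambda$ is semistable at $w$, then
$$[\mu_{\lambda,\tau}]=h(\tau).$$
\item We have $h(\sigma\tau)=h(\tau)$ for $\sigma\in\Gal(\Qbar/E)$.
\item If the system is pure, then $h(c\tau)=-h(\tau)$ for every complex conjugation $c\in\Gal(\Qbar/\Q)$. In particular, $h(\tau)$ depends only on the restriction of $\tau$ to the largest subfield $K_{\mathrm{cm}}\subset K$ which is CM or totally real.
\end{enumerate}
\end{introthm}

The theorem falls short of the full expectation in two ways. It determines $\mu_{\lambda,\tau}$ only modulo coroots, so it is empty when $G$ is simply connected. It also applies only to places $\lambda$ of degree one. These have density one among the places of $E$, and are all of them when $E=\Q$.

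The class modulo coroots is, however, exactly what governs the following lifting problem. Call a representation \emph{geometric} if it is unramified almost everywhere and de Rham above $\ell$. Conrad \cite{Con} asked when a geometric $\rho:\Gamma_K\to G(\Qbar_\ell)$ has a geometric lift along a surjection $G_1\to G$ whose kernel is a central torus. We say that $\rho$ is \emph{geometrically liftable} if it has one for every such $G_1$. We say that $\lambda$ is \emph{good} if $E_\lambda=\Q_\ell$, and $\ell$ is prime to $n$, unramified in $K$, and below no place of $S$.

\begin{introthm}\label{thm:lift}
Let $(\rho_\lambda)$ be a compatible system, and let $\lambda$ be a good place such that $\rho_\lambda$ is semistable at all places above $\ell$.
\begin{enumerate}
\item If $K$ contains a CM field and the system is pure, then $\rho_\lambda$ is geometrically liftable.
\item If $h$ is constant, for instance if $K\otimes_\Q E$ is a field, then $\rho_\lambda$ is geometrically liftable.
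\item If $K$ contains no CM field and $h$ is not constant, then $\rho_\lambda$ is not geometrically liftable.
\end{enumerate}
\end{introthm}

For pure systems these cases are exhaustive, so the answer does not depend on the choice of such a $\lambda$. For orthogonal representations with rational traces the results take a concrete form.

\begin{introcor}\label{cor:orth}
Let $N\geq3$, and for each prime $\ell$ let $\rho_\ell:\Gamma_K\to\SO_N(\Qbar_\ell)$ be continuous. Suppose that for $v\notin S$ and $v\nmid\ell$, the representation $\rho_\ell$ is unramified at $v$, and the characteristic polynomial of $\rho_\ell(\Frob_v)$ lies in $\Q[X]$ and is independent of $\ell$.

Then there is an $e\in\Z/2\Z$ with the following property. If $\ell$ is odd, $w\mid\ell$ is unramified over $\Q$ and not in $S$, and $\rho_\ell$ is semistable at $w$, then for each embedding of $K_w$ the sum of the positive Hodge--Tate weights of $\rho_\ell$ is congruent to $e$ modulo $2$. If this hypothesis holds at every $w\mid\ell$, then $\rho_\ell$ has a geometric lift to $\GSpin_N(\Qbar_\ell)$.
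\end{introcor}

For representations with values in a torus, the Frobenius elements are known to determine the Hodge--Tate weights of every member of the system. Indeed such systems come from algebraic Hecke characters, by work of Serre \cite{Se} and Henniart \cite{He}, and Khare \cite{Kh} extended this to systems of mod $\lambda$ characters. For non-abelian systems, independence of the weights is usually made part of the definition, as in \cite[\S5.1]{BLGGT}. Granting it, Patrikis and Taylor \cite{PT} deduce Hodge symmetry from purity. Our proof of Theorem \ref{thm:main}(3) adapts their use of complex conjugation on the coefficients.

The lifting problem was studied by Wintenberger \cite{Wi1}, both locally and for representations attached to motives, and by Conrad \cite{Con}. Patrikis \cite[\S3.2]{Pa} constructed geometric lifts of abstract representations under a hypothesis of Hodge symmetry, and showed that Hilbert modular forms of mixed parity are obstructed. We deduce Theorem \ref{thm:lift} from Theorem \ref{thm:main} by his argument. The new point is that the part of Hodge symmetry which that argument needs follows from the Frobenius classes.

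We describe the proof of Theorem \ref{thm:main} in the orthogonal case. The spinor norm of $\rho_\lambda$ is a character $\chi_\lambda:\Gamma_K\to E_\lambda^\times/(E_\lambda^\times)^2$. By a formula of Zassenhaus \cite{Za}, the spinor norm of a general element can be read off from its characteristic polynomial. Thus $\chi_\lambda(\Frob_v)$ is the localization of an element of $E^\times/(E^\times)^2$ which does not depend on $\lambda$. Each $\chi_\lambda$ has finite order, but we show that the family as a whole has an infinity type, which controls the ramification of $\chi_\lambda$ above $\ell$. This uses Kummer theory and the Chebotarev density theorem, in the manner of Corrales-Rodrig\'a\~nez and Schoof \cite{CS} and Khare \cite{Kh}. The same ramification can also be computed from the Hodge--Tate weights, and comparing the two answers gives the theorem. A related local computation, for abelian varieties, occurs in \cite{Wi2}.

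In \S2 we construct the analogue of the spinor norm for any $G$. Some care is needed because $\rho_\lambda$ is not assumed to be defined over $E_\lambda$. The local computation is in \S3 and the reciprocity law is in \S4. In \S5 we combine them to prove the results above.

Throughout, $\Frob_v$ is an arithmetic Frobenius and the local reciprocity map $\rec_v$ sends uniformizers to arithmetic Frobenius elements. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. Thus $\varepsilon(\rec_w u)=N_{K_w/\Q_\ell}(u)^{-1}$ for $w\mid\ell$ and $u\in\cO_{K_w}^\times$.

\section{Group theoretic preliminaries}

\subsection{Conjugacy classes and the simply connected cover}

\subsubsection{}\label{sss:H}
Let $\tG\to G$ be the simply connected cover and $Z$ its kernel, a finite diagonalizable group killed by $n$. Choose an embedding of $Z$ in a split torus $T$ over $\Q$, and set
$$T'=T/Z,\qquad H=(\tG\times T)/\{(z,z^{-1}):z\in Z\}.$$
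We regard $\tG$ and $T$ as subgroups of $H$. Then $T$ is central, $\tG\cap T=Z$ and $H/T=G$. Let $\nu:H\to T'$ be the projection with kernel $\tG$. It identifies $\pi_1(H)$ with $X_*(T')$, and hence gives an identification
$$A:=\pi_1(G)=X_*(T')/X_*(T).$$
For a field $F$ of characteristic $0$, Hilbert's Theorem 90 gives an isomorphism, functorial in $F$,
\begin{equation}\label{eq:kummer}
F^\times\otimes A=T'(F)/\nu(T(F))\xrightarrow{\sim}H^1(F,Z).
\end{equation}
If $s\in T(\overline F)$ and $\nu(s)\in T'(F)$, it sends $\nu(s)$ to the cocycle $\sigma\mapsto\sigma(s)/s$. We write $A$ additively and $F^\times\otimes A$ multiplicatively.

\subsubsection{}\label{sss:delta}
Let $\tC$ be the variety of semisimple conjugacy classes in $\tG$. We write $[g]$ for the class of the semisimple part of an element $g$ of $G$ or $\tG$. The group $Z$ acts on $\tC$ by translation, with quotient $C$. Let $C^\circ\subset C$ be the open subvariety over which this action is free. It contains $[1]$, and $\tC\to C$ is a $Z$-torsor over it. Taking the class of the fiber defines a map
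$$\delta:C^\circ(F)\to H^1(F,Z)=F^\times\otimes A,$$
functorial in $F$. If $\tilde x\in\tC(\overline F)$ lifts $x$, then $\delta(x)$ is represented by the cocycle $(z_\sigma)$ with $\sigma(\tilde x)=z_\sigma\tilde x$. Inversion on $\tC$ sends $z\tilde x$ to $z^{-1}\tilde x^{-1}$, so
\begin{equation}\label{eq:inverse}
\delta(x^{-1})=\delta(x)^{-1}.
\end{equation}

Fix a faithful representation $r$ of $G$ over $\Q$. An element of $G(\overline F)$, or its class, is \emph{neat} if its eigenvalues in $r$ generate a torsion-free subgroup of $\overline F^\times$.

\begin{lemma}\label{lem:neat}
If $g$ is neat, then the Zariski closure of $\langle g\rangle$ is connected and $[g]\in C^\circ$.
\end{lemma}

\begin{proof}
Let $t$ be the semisimple part of $g$ and $D$ a maximal torus containing it. The weights of $r$ generate $X^*(D)$, so the group $\Lambda=\{\alpha(t):\alpha\in X^*(D)\}$ is torsion-free. It is the character group of the closure of $\langle t\rangle$, which is therefore a torus. The closure of $\langle g\rangle$ is the product of this torus and a unipotent group, so it is connected.

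Let $\widetilde D\subset\tG$ be the preimage of $D$, and let $\tilde t\in\widetilde D$ lift $t$. If $z\in Z$ fixes $[\tilde t]$, then $z\tilde t=y(\tilde t)$ for some $y$ in the Weyl group. For $\omega\in X^*(\widetilde D)$ the character $y^{-1}\omega-\omega$ lies in the root lattice. Hence the root of unity $\omega(z)=(y^{-1}\omega-\omega)(\tilde t)$ lies in $\Lambda$, and is trivial. Thus $z=1$.
\end{proof}

\subsection{Subgroups with rational conjugacy classes}

\subsubsection{}\label{sss:rational}
Let $F$ be a field of characteristic $0$ containing the $n$-th roots of unity, so that $\Gal(\overline F/F)$ acts trivially on $Z(\overline F)$. Let $\Gamma\subset G(\overline F)$ be a subgroup such that
\begin{itemize}
\item[(a)] the Zariski closure of $\Gamma$ is connected;
\item[(b)] $[g]\in C(F)$ for every $g\in\Gamma$.
\end{itemize}

\begin{prop}\label{prop:chi}
\leavevmode
\begin{enumerate}
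\item There is a unique homomorphism
$$\chi:\Gamma\to F^\times\otimes A=\Hom(\Gal(\overline F/F),Z(\overline F))$$
such that $\chi(g)=\delta([g])$ whenever $[g]\in C^\circ$.
\item Let $\sigma\in\Gal(\overline F/F)$. There are a closed subgroup $N_\sigma\subset(H\times H)_{\overline F}$ and a homomorphism of algebraic groups $t_\sigma:N_\sigma\to T_{\overline F}$ with the following property. If $x=\tilde g s$, where $\tilde g\in\tG(\overline F)$ lifts some $g\in\Gamma$ and $s\in T(\overline F)$, then $(x,\sigma x)\in N_\sigma$ and
$$t_\sigma(x,\sigma x)=\chi(g)(\sigma)\cdot\sigma(s)/s.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widetilde\Gamma\subset\tG(\overline F)$ be the preimage of $\Gamma$. Its Zariski closure $P$ is the preimage of the closure of $\Gamma$. By (a), every component of $P$ meets $Z$.

Fix $\sigma$, and let $M\subset(\tG\times\tG)_{\overline F}$ be the closure of the subgroup $\{(\tilde g,\sigma\tilde g):\tilde g\in\widetilde\Gamma\}$. By (b), the two coordinates of any point of $M$ have the same image in $C$. So $M$ is covered by the finitely many closed sets $\{(x,y):[y]=z[x]\}$ with $z\in Z$. Each component $M'$ of $M$ is irreducible, and hence lies in one of these sets, say the one indexed by $z(M')$.

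The first projection maps $M'$ onto a component of $P$. Thus $M'$ contains a point $(b,y)$ with $b\in Z$, and the semisimple part of $y$ is then $z(M')b$. Unipotent elements of $M$ lie in the identity component $M^0$, so $(b,z(M')b)\in M'$. Thus $M'$ meets $Z\times Z$. Moreover every point $(b,b')$ of $M'\cap(Z\times Z)$ satisfies $b'/b=z(M')$. It follows that $z(M')$ is uniquely determined, and that $M'\mapsto z(M')$ is a homomorphism $M/M^0\to Z$ which kills the diagonal copy of $Z$. We obtain a homomorphism $c_\sigma:\Gamma\to Z$ such that
$$\sigma[\tilde g]=c_\sigma(g)[\tilde g]$$
for every lift $\tilde g$ of $g\in\Gamma$.

Let $\Gamma^\circ$ be the set of $g\in\Gamma$ with $[g]\in C^\circ$. For such $g$, the map $\sigma\mapsto c_\sigma(g)$ is the continuous homomorphism $\delta([g])$. Now $\Gamma^\circ=\Gamma\cap V$ for a non-empty open subset $V$ of the closure of $\Gamma$. By (a), for any $g\in\Gamma$ the open set $V\cap gV^{-1}$ is non-empty, and so meets $\Gamma$. Hence $g$ is a product of two elements of $\Gamma^\circ$. Therefore $\sigma\mapsto c_\sigma(g)$ is a continuous homomorphism for every $g$, and we define $\chi(g)$ to be this homomorphism. Uniqueness holds because $\Gamma^\circ$ generates $\Gamma$. This proves (1).

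For (2), set $N_\sigma=(T\times T)\cdot M^0$, and define
$$t_\sigma\big((s_1,s_2)m\big)=s_2/s_1,\qquad s_1,s_2\in T,\ m\in M^0.$$
This is a well-defined homomorphism of algebraic groups, because $M^0\cap(T\times T)=M^0\cap(Z\times Z)$ is contained in the diagonal. We have seen that $(\tilde g,\sigma\tilde g)\in(b,c_\sigma(g)b)M^0$ for some $b\in Z$. The formula follows.
\end{proof}

\section{Semistable representations}

\subsection{Local lifts}

\subsubsection{}\label{sss:facts}
Let $F'/\Q_\ell$ be a finite extension, with absolute Galois group $\Gamma_{F'}$ and inertia group $I_{F'}$. A continuous homomorphism from $\Gamma_{F'}$ to the $\Qbar_\ell$-points of a linear algebraic group is \emph{semistable} if its composite with one faithful representation is semistable. Its composite with any homomorphism of algebraic groups is then semistable. A semistable character is crystalline, and it is unramified if all its labeled Hodge--Tate weights vanish. There are crystalline characters with arbitrary labeled weights.

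We use the following result. It is obtained in \cite[\S3.2]{Pa} from the lifting theorems of Wintenberger \cite{Wi1} and Conrad \cite[\S6]{Con}.

\begin{thm}\label{thm:locallift}
Let $H_1\to H_2$ be a surjection of linear algebraic groups over $\Qbar_\ell$ whose kernel is a central torus. Then every semistable homomorphism $\Gamma_{F'}\to H_2(\Qbar_\ell)$ has a semistable lift to $H_1(\Qbar_\ell)$.
\end{thm}

\subsubsection{}\label{sss:twist}
Let $\rho:\Gamma_{F'}\to G(\Qbar_\ell)$ be semistable, with Hodge--Tate cocharacters $\mu_\tau$ for $\tau:F'\to\Qbar_\ell$. Let $\tilde\rho$ be a semistable lift to $H$. The Hodge--Tate cocharacters $\tilde h_\tau\in X_*(T')$ of $\nu\circ\tilde\rho$ lift the classes $[\mu_\tau]\in A$. Twisting $\tilde\rho$ by a crystalline character with values in $T$, we can make the $\tilde h_\tau$ equal to any prescribed lifts of these classes.

\subsection{The character $\chi$ on inertia}

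\begin{prop}\label{prop:local}
Suppose that $\Q_\ell$ contains the $n$-th roots of unity, and that $\Gamma\subset G(\Qbar_\ell)$ satisfies the conditions of \S\ref{sss:rational} with $F=\Q_\ell$. Let $\rho:\Gamma_{F'}\to G(\Qbar_\ell)$ be semistable with image in $\Gamma$. Then the classes $[\mu_\tau]$ are all equal to a single $\eta\in A$, and
$$\chi(\rho(g))=\varepsilon(g)^{-1}\otimes\eta\qquad\text{for }g\in I_{F'}.$$
\end{prop}

\begin{proof}
Choose $\tilde\rho$ as in \S\ref{sss:twist}, and let $\sigma\in\Gal(\Qbar_\ell/\Q_\ell)$. The pair $(\tilde\rho,\sigma\tilde\rho)$ is semistable, and it takes values in $N_\sigma$ by Proposition \ref{prop:chi}(2). So
$$\theta_\sigma=t_\sigma\circ(\tilde\rho,\sigma\tilde\rho):\Gamma_{F'}\to T(\Qbar_\ell)$$
is crystalline. The formula for $t_\sigma$ gives $\nu\circ\theta_\sigma=\sigma(\nu\circ\tilde\rho)/(\nu\circ\tilde\rho)$. Thus the Hodge--Tate cocharacter of $\theta_\sigma$ at $\tau$ is $\tilde h_{\sigma^{-1}\tau}-\tilde h_\tau$, which must therefore lie in $X_*(T)$. The group $\Gal(\Qbar_\ell/\Q_\ell)$ permutes the embeddings $\tau$ transitively, so the first assertion follows.

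We may now assume that all the $\tilde h_\tau$ equal one lift $\tilde h$ of $\eta$. Then every $\theta_\sigma$ is unramified, and $\nu\circ\tilde\rho$ agrees with $\tilde h\circ\varepsilon$ on inertia. Let $g\in I_{F'}$, and write $\tilde\rho(g)=\tilde g s$ with $\tilde g\in\tG(\Qbar_\ell)$ and $s\in T(\Qbar_\ell)$. Then $\nu(s)=\tilde h(\varepsilon(g))\in T'(\Q_\ell)$, and the equation $\theta_\sigma(g)=1$ says that
$$\chi(\rho(g))(\sigma)=s/\sigma(s).$$
Under \eqref{eq:kummer} this cocycle corresponds to $\varepsilon(g)^{-1}\otimes\eta$.
\end{proof}

\section{A reciprocity law modulo $n$-th powers}

In this section $A$ is any finite abelian group killed by $n$, and $K$ is any number field. The field $E$ contains the $n$-th roots of unity, as before.

\subsection{Infinity types}

\subsubsection{}
Let $S$ be a finite set of places of $K$ containing the infinite places, and set
$$U=\{f\in K^\times: f\in(K_v^\times)^n\text{ for all }v\in S\}.$$
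By weak approximation, $U$ is dense in $\prod_{v\in S_1}K_v^\times$ for every finite set $S_1$ disjoint from $S$.

Let $L\subset\Qbar$ be a finite Galois extension of $\Q$ containing $E$ and all conjugates of $K$. For a function $a:\Sigma_K\to A$ and $f\in K^\times$ we write
$$f^a=\prod_{\tau\in\Sigma_K}\tau(f)\otimes a(\tau)\in L^\times\otimes A.$$
For $\sigma\in\Gal(\Qbar/\Q)$ we have $\sigma(f^a)=f^{\sigma a}$, where $(\sigma a)(\tau)=a(\sigma^{-1}\tau)$.

\begin{lemma}\label{lem:unique}
If $f\mapsto f^a$ has finite image on $U$, then $a=0$.
\end{lemma}

\begin{proof}
Choose a place $\fl$ of $L$ such that the valuation $L^\times\otimes A\to A$ at $\fl$ kills this finite image. We may assume that $\fl$ lies above a prime $\ell$ which splits completely in $L$ and is below no place of $S$. The map $\tau\mapsto\tau^{-1}(\fl)$ is a bijection from $\Sigma_K$ to the places of $K$ above $\ell$. Given $\tau$, choose $f\in U$ with valuation $1$ at $\tau^{-1}(\fl)$ and $0$ at the other places above $\ell$. The valuation of $f^a$ at $\fl$ is $a(\tau)$, so $a(\tau)=0$.
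\end{proof}

\subsubsection{}\label{sss:invariant}
Suppose that $a$ is invariant under $\Gal(\Qbar/E)$. Write $K\otimes_\Q E=\prod_oK_o$, where $o$ runs over the orbits of this group on $\Sigma_K$. For a field $F\supset E$ and $x\in(K\otimes_\Q F)^\times$, we set
$$x^a=\prod_oN_{(K_o\otimes_EF)/F}(x)\otimes a(o)\in F^\times\otimes A.$$
This agrees with the previous definition when $F=L$ and $x\in K^\times$. It defines $f^a\in E^\times\otimes A$ for $f\in K^\times$. It also defines $u^a\in E_\lambda^\times\otimes A$ for $w\mid\ell$ and $u\in K_w^\times$, where we view $u$ in $(K\otimes\Q_\ell)^\times$ with its other components equal to $1$.

If $E_\lambda=\Q_\ell$, the embeddings $\tau$ with $w(\lambda,\tau)=w$ form a single orbit under $\Gal(\overline E_\lambda/E_\lambda)\subset\Gal(\Qbar/E)$. So in that case, for any such $\tau$,
\begin{equation}\label{eq:norm}
u^a=N_{K_w/\Q_\ell}(u)\otimes a(\tau).
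\end{equation}

\subsection{Compatible families of characters}

\subsubsection{}\label{sss:family}
Suppose we are given elements $\delta_v\in E^\times\otimes A$ for $v\notin S$, and for each finite place $\lambda$ of $E$ a homomorphism with open kernel
$$\chi_\lambda:\Gamma_K\to E_\lambda^\times\otimes A.$$
We assume that for $v\notin S$ and $v\nmid\ell$, the character $\chi_\lambda$ is unramified at $v$ and $\chi_\lambda(\Frob_v)$ is the image of $\delta_v$. For $f\in U$ set
$$d(f)=\prod_{v\notin S}\delta_v^{\,v(f)}\in E^\times\otimes A.$$

Let $\cO_\ell^\times$ be the product of the groups $\cO_{K_w}^\times$ over the places $w\mid\ell$ outside $S$, and let $\rec_\ell$ be the product of the corresponding reciprocity maps. Let $U_\ell\subset U$ consist of the elements which are units at these places. It is dense in $\cO_\ell^\times$. For $f\in U_\ell$, the global reciprocity law gives
\begin{equation}\label{eq:product}
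d(f)\cdot\chi_\lambda(\rec_\ell f)=1\quad\text{in }E_\lambda^\times\otimes A.
\end{equation}
The places of $S$ do not contribute, because $f$ is an $n$-th power there.

\begin{thm}\label{thm:rec}
There is a unique $\Gal(\Qbar/E)$-invariant function $a:\Sigma_K\to A$ such that
$$d(f)\cdot f^a=1\quad\text{in }E^\times\otimes A,\qquad\text{for all }f\in U.$$
For every $\lambda$, every $w\mid\ell$ outside $S$ and every $u\in\cO_{K_w}^\times$, we have $\chi_\lambda(\rec_wu)=u^a$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:unique}. For the rest we may assume that $A=\Z/m\Z$ with $m\mid n$, so that $F^\times\otimes A=F^\times/(F^\times)^m$. For any function $a:\Sigma_K\to A$, consider the homomorphism
$$\varphi_a:U\to L^\times/(L^\times)^m,\qquad f\mapsto d(f)f^a.$$

\emph{Step 1. Some $\varphi_a$ has finite image.} Let $\fl$ be a place of $L$ above a prime $\ell\nmid m$ which splits completely in $L$ and is below no place of $S$. Let $\lambda$ be the restriction of $\fl$ to $E$. Then $\cO_\ell^\times=\prod_{\tau\in\Sigma_K}\Z_\ell^\times$, and $\Z_\ell^\times/(\Z_\ell^\times)^m$ is cyclic of order $m$. Project $\chi_\lambda\circ\rec_\ell$ to this factor of $\Q_\ell^\times/(\Q_\ell^\times)^m$. The result has the form
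$$(u_\tau)\mapsto\prod_\tau u_\tau^{a_\fl(\tau)}$$
for some function $a_\fl:\Sigma_K\to A$. Suppose that $f\in U$, and a representative of $d(f)$ in $E^\times$, are units above $\ell$. Then \eqref{eq:product} shows that $\varphi_{a_\fl}(f)$ is an $m$-th power in $L_\fl$. For a given $f$, this holds for all but finitely many of our places $\fl$.

Suppose that every $\varphi_a$ has infinite image. List the functions $\Sigma_K\to A$ as $a_1,\dots,a_k$. We can choose $f_1,\dots,f_k\in U$ successively so that $x_i=\varphi_{a_i}(f_i)$ is not in the finite group $B_{i-1}=\langle x_1,\dots,x_{i-1}\rangle$. Any character of $B_{i-1}$ has at least two extensions to $B_i$, and they take different values on $x_i$. So there is a character $\xi:B_k\to\mu_m$ with $\xi(x_i)\neq1$ for all $i$.

Kummer theory identifies $\Hom(B_k,\mu_m)$ with $\Gal(L(B_k^{1/m})/L)$. By the Chebotarev density theorem, $\xi$ is the Frobenius element at infinitely many places $\fl$ of $L$ of degree one. At such a place none of the $x_i$ is an $m$-th power. Taking the index $i$ with $a_i=a_\fl$ contradicts the first paragraph of this step.

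\emph{Step 2. Descent to $E$.} Fix $a$ such that $\varphi_a$ has finite image. For $\sigma\in\Gal(L/E)$, the map $\varphi_{\sigma a}=\sigma\circ\varphi_a$ also has finite image. Hence so does $f\mapsto f^{\sigma a-a}$, and $\sigma a=a$ by Lemma \ref{lem:unique}. By \S\ref{sss:invariant} we obtain a homomorphism
$$\varphi:U\to E^\times/(E^\times)^m,\qquad f\mapsto d(f)f^a,$$
lifting $\varphi_a$. The kernel of $E^\times/(E^\times)^m\to L^\times/(L^\times)^m$ is the finite group $H^1(\Gal(L/E),\mu_m)$, so $\varphi$ has finite image.

\emph{Step 3. The map $\varphi$ is trivial.} For each $\lambda$, define a continuous character
$$\kappa_\lambda:\cO_\ell^\times\to E_\lambda^\times/(E_\lambda^\times)^m,\qquad u\mapsto u^a\,\chi_\lambda(\rec_\ell u)^{-1}.$$
For $f\in U_\ell$, equation \eqref{eq:product} shows that $\kappa_\lambda(f)$ is the localization of $\varphi(f)$ at $\lambda$. Here the places of $S$ above $\ell$ contribute trivially to $f^a$, since $f$ is an $n$-th power there.

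Suppose that $\kappa_{\lambda_1},\dots,\kappa_{\lambda_k}$ are non-trivial, where the $\lambda_i$ have distinct residue characteristics $\ell_i$. By weak approximation there are $f_1,\dots,f_k\in\bigcap_jU_{\ell_j}$ such that $\kappa_{\lambda_j}(f_i)\neq1$ exactly when $i=j$. The elements $\varphi(f_i)$ are then distinct, so $k$ is at most the order of the image of $\varphi$. Thus $\kappa_\lambda$ is trivial for almost all $\lambda$.

It follows that for any $f\in U$, the element $\varphi(f)$ is an $m$-th power in almost all completions of $E$. Since $\mu_m\subset E$, Kummer theory and the Chebotarev density theorem give $\varphi(f)=1$. This proves the first assertion. It also shows that every $\kappa_\lambda$ is trivial on the dense subgroup $U_\ell$, which proves the second.
\end{proof}

\section{Hodge--Tate cocharacters in compatible systems}

We return to a compatible system $(\rho_\lambda)$ as in the introduction, with $A=\pi_1(G)$.

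\subsection{The function $h$}

\subsubsection{}\label{sss:neatext}
Let $K'/K$ be a finite Galois extension. The restrictions of the $\rho_\lambda$ to $\Gamma_{K'}$ form a compatible system, whose Frobenius classes we again denote by $\gamma_v$. We call $K'$ \emph{neat} if $\gamma_v$ is neat for all places $v$ of $K'$ outside a finite set $S'$. We always take $S'$ to be stable under $\Gal(K'/K)$ and to contain the places above $S$.

Neat extensions exist. Fix a place $\lambda_0$ of residue characteristic $\ell_0$. The compact group $r(\rho_{\lambda_0}(\Gamma_K))$ is defined over a finite extension of $\Q_{\ell_0}$ and preserves a lattice. Let $K'$ be the fixed field of the kernel of the action on this lattice modulo $2\ell_0$. The group $1+2\ell_0\overline\Z_{\ell_0}$ is torsion-free. Hence $K'$ is neat, and we may take $S'$ to be the set of places above $S$ or $\ell_0$. This extension $K'/K$ is unramified outside $S$ and $\ell_0$.

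The connectedness statement in the next lemma is a form of Serre's theorem on the component groups in a compatible system \cite{Se2}.

\begin{lemma}\label{lem:family}
Let $K'$ be neat. For every $\lambda$, the group $\rho_\lambda(\Gamma_{K'})$ satisfies the conditions of \S\ref{sss:rational} with $F=E_\lambda$. The characters $\chi_\lambda=\chi\circ\rho_\lambda$ of $\Gamma_{K'}$, and the elements $\delta_v=\delta(\gamma_v)$ for $v\notin S'$, satisfy the conditions of \S\ref{sss:family} for $(K',S')$.
\end{lemma}

\begin{proof}
The Frobenius elements at places outside $S'$ and $\ell$ are dense in $\rho_\lambda(\Gamma_{K'})$. They are neat, so by Lemma \ref{lem:neat} they lie in the identity component of the Zariski closure. This gives (a). Their classes lie in $C(E_\lambda)$, which is closed in $C(\overline E_\lambda)$. This gives (b).

The map $\tC\to C$ is \'etale at $[1]$, so $\delta$ is trivial on a neighborhood of $[1]$ in $C(E_\lambda)$. Hence $\chi_\lambda$ has open kernel. It is unramified wherever $\rho_\lambda$ is. Finally, for $v\notin S'$ we have $\gamma_v\in C^\circ(E)$ by Lemma \ref{lem:neat}, so $\delta_v$ is defined. If $v\nmid\ell$, its image at $\lambda$ is $\chi_\lambda(\Frob_v)$ by the functoriality of $\delta$.
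\end{proof}

\subsubsection{}
Theorem \ref{thm:rec} now gives a $\Gal(\Qbar/E)$-invariant function $a_{K'}:\Sigma_{K'}\to A$. Let $\lambda$ be a place with $E_\lambda=\Q_\ell$ and $\ell\nmid n$. Let $\tau'\in\Sigma_{K'}$, and suppose that $w'=w(\lambda,\tau')$ is unramified over $\Q$ and not in $S'$. By Theorem \ref{thm:rec} and \eqref{eq:norm},
\begin{equation}\label{eq:global}
\chi_\lambda(g)=\varepsilon(g)^{-1}\otimes a_{K'}(\tau')\qquad\text{for }g\in I_{K'_{w'}}.
\end{equation}
This formula determines $a_{K'}(\tau')$. Indeed $\varepsilon(I_{K'_{w'}})=\Z_\ell^\times$ and $\ell\equiv1\pmod n$. So if $u\in\Z_\ell^\times$ is a primitive root modulo $\ell$, the map $A\to\Q_\ell^\times\otimes A$ given by $x\mapsto u\otimes x$ is injective.

\begin{lemma}\label{lem:h}
There is a function $h:\Sigma_K\to A$ such that $a_{K'}(\tau')=h(\tau'|_K)$ for every neat $K'$ and every $\tau'\in\Sigma_{K'}$.
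\end{lemma}

\begin{proof}
Let $g\in\Gal(K'/K)$. Frobenius elements at $v$ and $gv$ are conjugate in $\Gamma_K$, so $\delta_{gv}=\delta_v$. Thus $d(gf)=d(f)$ for $f$ in the group $U$ attached to $(K',S')$. The uniqueness in Theorem \ref{thm:rec} gives $a_{K'}(\tau'\circ g)=a_{K'}(\tau')$. So $a_{K'}$ comes from a function on $\Sigma_K$.

Any two neat extensions lie in a third. It therefore remains to compare neat extensions $K'\subset K''$, with any choices of exceptional sets. By the uniqueness in Proposition \ref{prop:chi}(1), the character $\chi_\lambda$ for $K''$ is the restriction of the one for $K'$. Apply \eqref{eq:global} to both fields at a large prime $\ell$ which splits completely in $E$ and $K''$. This gives $a_{K''}(\tau'')=a_{K'}(\tau''|_{K'})$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be the function of Lemma \ref{lem:h}. It satisfies (2) by construction.

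For (1), let $\lambda$, $\tau$ and $w$ be as in the statement. Construct $K'$ and $S'$ as in \S\ref{sss:neatext}, using a place $\lambda_0$ with $\ell_0\neq\ell$. Extend $\tau$ to $\tau'\in\Sigma_{K'}$. The place $w'=w(\lambda,\tau')$ is unramified over $\Q$ and is not in $S'$. The restriction of $\rho_\lambda$ to $\Gamma_{K'_{w'}}$ is semistable, and its Hodge--Tate cocharacter at $\tau'$ is $\mu_{\lambda,\tau}$. By Lemma \ref{lem:family} we may apply Proposition \ref{prop:local} with $\Gamma=\rho_\lambda(\Gamma_{K'})$. We find that
$$\chi_\lambda(g)=\varepsilon(g)^{-1}\otimes[\mu_{\lambda,\tau}]\qquad\text{for }g\in I_{K'_{w'}}.$$
Comparing with \eqref{eq:global} gives $[\mu_{\lambda,\tau}]=a_{K'}(\tau')=h(\tau)$.

For (3), fix a neat $K'$, and use the notation of \S4 for $(K',S')$, with $a=a_{K'}$. Let $c$ be a complex conjugation. For $v\notin S'$, represent $\gamma_v$ by a $\Qbar$-point $t$ of a maximal torus of $G$ which is split over $\Q$. By purity, $c(\alpha(t))=\alpha(t)^{-1}$ for every character $\alpha$ of this torus. So $c(\gamma_v)=\gamma_v^{-1}$. The functoriality of $\delta$ and \eqref{eq:inverse} give
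$$c(\delta_v)=\delta_v^{-1}\quad\text{in }L^\times\otimes A.$$
Applying $c$ to the identity $d(f)f^a=1$, we get $d(f)^{-1}f^{ca}=1$. Hence $f^{a+ca}=1$ for all $f\in U$, and $ca=-a$ by Lemma \ref{lem:unique}. Thus $h(c\tau)=-h(\tau)$.

In particular $h$ is invariant under every product of two complex conjugations. These products topologically generate $\Gal(\Qbar/\Q^{\mathrm{cm}})$, where $\Q^{\mathrm{cm}}$ is the compositum of all CM fields. The orbits of this group on $\Sigma_K$ are the fibers of restriction to $K_{\mathrm{cm}}$.
\end{proof}

\subsection{Geometric lifts}

\subsubsection{}\label{sss:globalfacts}
We use two further known results.

First, by Tate's theorem that $H^2(\Gamma_K,\Q/\Z)=0$, a continuous representation $\Gamma_K\to G(\Qbar_\ell)$ which is unramified almost everywhere has a continuous lift to $H(\Qbar_\ell)$ with the same property \cite[\S5]{Con}.

Second, a function $k:\Sigma_K\to\Z$ is the family of Hodge--Tate weights of a geometric character $\Gamma_K\to\overline E_\lambda^\times$ if and only if $k(\tau)$ depends only on $\tau|_{K_{\mathrm{cm}}}$ and $k(\tau)+k(c\tau)$ is constant. This is Weil's description \cite{We} of the infinity types of algebraic Hecke characters, combined with \cite[Chapters II, III]{Se}. When $K_{\mathrm{cm}}$ is totally real, the condition says that $k$ is constant.

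\begin{proof}[Proof of Theorem \ref{thm:lift}]
We first check that $\rho_\lambda$ is geometrically liftable if and only if it has a geometric lift to $H$. Let $G_1\to G$ be a central extension by a torus $T_1$. The map $\tG\to G$ lifts to $G_1$, and the lift sends $Z$ into $T_1$. The map $Z\to T_1$ extends to $T$, because $X^*(T)\to X^*(Z)$ is surjective and $X^*(T_1)$ is free. This gives a homomorphism $H\to G_1$ over $G$, and the claim follows.

By Theorem \ref{thm:main}(1), we have $[\mu_{\lambda,\tau}]=h(\tau)$ for every $\tau$. If $\tilde\rho$ is a geometric lift to $H$, then the Hodge--Tate cocharacters of $\nu\circ\tilde\rho$ lift $h$. If $K$ contains no CM field, they are independent of $\tau$ by \S\ref{sss:globalfacts}. This proves (3).

In cases (1) and (2) we choose a lift $\tilde h:\Sigma_K\to X_*(T')$ of $h$ as follows. If $h$ is constant, take $\tilde h$ constant. This applies when $K\otimes_\Q E$ is a field, since $\Gal(\Qbar/E)$ then acts transitively on $\Sigma_K$. In case (1), the field $K_{\mathrm{cm}}$ is CM, so complex conjugation acts freely on its embeddings. By Theorem \ref{thm:main}(3) we may then choose $\tilde h(\tau)$ to depend only on $\tau|_{K_{\mathrm{cm}}}$, with $\tilde h(c\tau)=-\tilde h(\tau)$. In both cases \S\ref{sss:globalfacts} gives a geometric character $\psi:\Gamma_K\to T'(\overline E_\lambda)$ with Hodge--Tate cocharacters $\tilde h$.

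Let $\tilde\rho$ be a continuous lift of $\rho_\lambda$ to $H$ which is unramified almost everywhere. Any continuous character $\Gamma_K\to\overline E_\lambda^\times$ has continuous roots of every order, up to a character of finite order. Indeed its image is the product of a finite group and a free $\Z_\ell$-module of principal units, and the group of principal units of $\overline E_\lambda$ is divisible. By class field theory, such roots are unramified almost everywhere. Since $T\to T'$ is an isogeny of split tori, we may therefore twist $\tilde\rho$ by a character with values in $T$, and assume that $(\nu\circ\tilde\rho)/\psi$ has finite order.

Let $w\mid\ell$. By \S\ref{sss:twist}, there is a semistable lift $\tilde\rho_w$ of $\rho_\lambda|_{\Gamma_{K_w}}$ such that $\nu\circ\tilde\rho_w$ has the same Hodge--Tate cocharacters as $\psi$ at $w$. Write $\tilde\rho|_{\Gamma_{K_w}}=\tilde\rho_w\theta_w$, where $\theta_w$ is a character with values in $T$. Then $\nu\circ\theta_w$ is de Rham with all weights zero, so it has finite order on inertia. The same holds for $\theta_w$, because $Z$ is finite. Hence $\tilde\rho$ is de Rham at $w$, and so it is geometric.
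\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orth}]
If $N$ is even, we add the trivial representation. This does not change the positive weights, and the preimage of $\SO_N$ in $\GSpin_{N+1}$ is $\GSpin_N$. So we may assume that $N=2m+1$.

For $G=\SO_{2m+1}$, the coordinate ring of $C$ is generated by the coefficients of the characteristic polynomial. Thus $(\rho_\ell)$ is a compatible system with $E=\Q$. The coroot lattice consists of the vectors in $\Z^m$ with even sum. So $\pi_1(G)=\Z/2\Z$, and the class of a cocharacter is the sum of its positive weights on the standard representation, modulo $2$. By Theorem \ref{thm:main}(2), the function $h$ is constant; let $e$ be its value. The two assertions now follow from Theorem \ref{thm:main}(1) and Theorem \ref{thm:lift}(2).
\end{proof}

\subsection{Complements}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item Each class in $\pi_1(G)$ contains exactly one conjugacy class of cocharacters which is minuscule or trivial. So if the cocharacters $\mu_{\lambda,\tau}$ in Theorem \ref{thm:main}(1) are known to be of this kind, they are themselves independent of $\lambda$. For a pure system they then satisfy Hodge symmetry.
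\item Theorem \ref{thm:rec} holds at every $\lambda$. The restriction to places of degree one arises when we recover $h$ from $\chi_\lambda$, and this method needs some restriction of the kind. For example, suppose that $n=2$, $\ell$ is odd, $K_w=\Q_\ell$, and $E_\lambda$ is the unramified quadratic extension of $\Q_\ell$. Then every unit of $K_w$ is a square in $E_\lambda$, so $u^a=1$ for every $a$.
\item The lifts in Theorem \ref{thm:lift} are constructed for one $\lambda$ at a time. We do not prove that they can be chosen to form a compatible system.
\end{enumerate}
\end{remarks}

\end{document}
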